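\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Poincar\'e series of asymptotic multiplier ideals]{Rationality of Poincar\'e series of asymptotic multiplier ideals on normal surfaces}
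\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a formula for the Poincar\'e series of multiplier ideals of any graded family of $\fm$-primary ideals on a normal surface singularity. We prove that the series is rational if and only if the b-divisor of the family is $\bQ$-Cartier, and that otherwise it satisfies no linear differential equation with polynomial coefficients. The same holds for planar plurisubharmonic functions whose multiplier ideals have finite codimension. On numerically Gorenstein singularities we also characterize rationality in finitely many real powers of the variable. The first criterion holds for all pairs of dimension two and fails for a log terminal pair of dimension three.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,O)$ be a normal complex surface singularity with maximal ideal $\fm$, and let $\fa_\bullet=(\fa_n)_{n\geq1}$ be a graded family of $\fm$-primary ideals, so that $\fa_i\fa_j\subseteq\fa_{i+j}$. Its asymptotic multiplier ideals $\J(\fa_\bullet^c)$ decrease at a discrete set of \emph{jumping numbers}. Their \emph{multiplicities} and the \emph{Poincar\'e series} are
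$$m(c)=\dim_\bC\frac{\J(\fa_\bullet^{c-\varepsilon})}{\J(\fa_\bullet^c)},\qquad P(t)=\sum_{c>0}m(c)\,t^c .$$
The series is called \emph{rational} if it lies in $\bC(t^{1/e})$ for some integer $e>0$.

\vskip 2mm

This series has been studied for the powers of a single ideal. Galindo and Monserrat \cite{GM10} proved its rationality for simple complete ideals on a smooth surface. Alberich-Carrami\~nana, \`Alvarez Montaner, Dachs-Cadefau and Gonz\'alez-Alonso \cite[Theorem 6.1]{AADG17} gave a rational formula for every $\fm$-primary ideal on a rational singularity, and Koltai, L\'aszl\'o and N\'emethi \cite{KLN24} treated antinef cycles on all normal surfaces. In higher dimension, Pande \cite{Pan23} proved rationality on smooth varieties. \`Alvarez Montaner and N\'u\~nez-Betancourt \cite{AN22} proved it on normal varieties, in the wider sense that $P$ is a rational function of finitely many real powers of $t$. For graded families and plurisubharmonic functions, the periodicity of jumping numbers behind these results fails, as shown by Ein, Lazarsfeld, Smith and Varolin \cite{ELSV04} and by Kim and Seo \cite{KS20}.

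\vskip 2mm

Our goal is to extend the formula of \cite{AADG17} to this setting and to find the exact range in which rationality holds. The answer depends on the b-divisor $F$ with coefficients $e_E=\lim_n\ord_E(\fa_n)/n$, where $E$ runs over the exceptional curves of all resolutions. We allow a boundary divisor $\Delta$ on $X$.
\begin{itemize}
\item Theorem \ref{formula} expresses $P$ as an explicit sum over infinitely near points.
\item Theorem \ref{main} shows that $P$ is rational if and only if $F$ is $\bQ$-Cartier, and that otherwise $P$ satisfies no linear differential equation over $\bC[t]$. On a rational singularity, therefore, the ideals treated in \cite{AADG17} and their rational powers account for all rational series.
\item Theorem \ref{real} characterizes rationality in the wider sense of \cite{AN22}, when $X$ is numerically Gorenstein and $\Delta=0$. The condition is that $F$ be piecewise linear with finitely many pieces, all of rational slope. The break points may be irrational.
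\item Theorem \ref{three} shows that Theorem \ref{main} does not extend to pairs of dimension three.
\end{itemize}

\vskip 2mm

The paper is organized as follows. In Section \S2 we describe multiplier ideals by means of b-divisors, following the valuative approach of \cite{FJ05,BFJ08,JM12}. In Section \S3 we compute their codimension by a formula of Hoskin--Deligne type and study its growth. In Section \S4 we show how infinitely near points force the existence of jumping numbers. The main results are proved in Section \S5.

\section{Preliminaries}

Let $\Delta$ be an effective $\bQ$-divisor on $X$. Fix a log resolution $\pi_0$ of $(X,\Delta)$ whose fibre over $O$ is a curve. A \emph{model} $\pi:Y\to X$ is obtained from $\pi_0$ by blowing up finitely many points over $O$. By a \emph{point} we mean a closed point of a model lying over $O$, and $E_p$ is the curve obtained by blowing up $p$. Using Mumford's pull-back, write
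$$K_\pi=K_Y-\pi^*(K_X+\Delta)=\sum k_EE .$$
The sum runs over the \emph{marked} curves, namely the exceptional curves and the strict transforms of the components of $\Delta$.

We denote by $E_1,E_2$ the marked curves through a point $p$, with $E_1$ exceptional. If both are exceptional, $p$ is a \emph{node}. If there is only one marked curve, $p$ is \emph{free}, and $E_2$ stands for a smooth germ transverse to $E_1$, with $k_{E_2}=0$. In all cases $k_{E_p}=k_{E_1}+k_{E_2}+1$.

\vskip 2mm

An \emph{antinef b-divisor} $F$ is a collection of real numbers $e_E$, indexed by the exceptional curves, such that on every model the divisor $F_\pi=\sum e_EE$ has \emph{excesses} $\rho_E^\pi=-F_\pi\cdot E\geq0$. We put $e_E=0$ for non-exceptional curves and abbreviate $e_{E_i}$, $e_{E_p}$ to $e_i$, $e_p$. Set
$$\mu_p=e_p-e_1-e_2,\qquad T=\{p\mid \mu_p>0\}.$$
Blowing up $p$ creates a curve of excess $\mu_p$ and lowers by $\mu_p$ the excess of each exceptional curve through $p$. Hence, for $E$ exceptional on $Y$,
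\begin{equation}\label{prox}
\rho_E^\pi=\rho_E+\sum_{x\in E}\sigma_x,\qquad \rho_E:=\inf_{\pi'}\rho_E^{\pi'}\geq0,
\end{equation}
where $\sigma_x$ is the sum of the $\mu_q$ over $q=x$ and all points $q$ over $x$ on the strict transforms of $E$. In particular $\mu_q\leq\mu_p$ if $q$ lies over $p$. The total excess drops by $\mu_p$ when $p$ is a node and is unchanged otherwise, so
\begin{equation}\label{nodes}
\sum_{p\text{ node}}\mu_p<\infty .
\end{equation}
We always assume $F\neq0$. Then $F_{\pi_0}\neq0$ by \eqref{prox}, so all its coefficients are positive. Thus there is $\kappa>0$ with $e_E\geq\kappa$ for every exceptional $E$.

\begin{definition}
We say that $F$ is \emph{primary} if for each $\delta>0$ only finitely many points have $\mu_p\geq\delta$. It is \emph{$\bQ$-Cartier} if $T$ is finite and all $e_E$ are rational, that is, if it is given by the pull-backs of a $\bQ$-divisor on one model.
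\end{definition}

Let $\J_0=\pi_*\cO_Y(\lceil K_\pi\rceil)$, which does not depend on $\pi$. For $f\in\J_0$ put
$$\lambda_\pi(f)=\min_{E\subseteq Y\text{ exceptional}}\frac{\ord_Ef+k_E+1}{e_E},\qquad\lambda(f)=\inf_\pi\lambda_\pi(f).$$
The \emph{multiplier ideals} of $F$ are $\J(c)=\{f\in\J_0\mid\lambda(f)>c\}$. We also use $\J(c^-)=\{\lambda\geq c\}$, and the ideals $\J_\pi(c)$, $\J_\pi(c^-)$ defined in the same way by $\lambda_\pi$. Note that $\J_\pi(c)=\pi_*\cO_Y(\lceil K_\pi-cF_\pi\rceil)$. Local vanishing \cite[Theorem 10.4]{Kol13} gives
\begin{equation}\label{van}
R^1\pi_*\cO_Y(\lceil K_\pi-cF_\pi\rceil)=0\qquad(c\geq0).
\end{equation}
Real coefficients cause no difficulty, since $cF_\pi$ can be replaced by a slightly larger antinef $\bQ$-divisor.

\begin{lemma}\label{approx}
There is $b>0$, depending only on $\Delta$, with the following property. Suppose that $\mu_p\leq\delta$ for all points $p$ of $Y$, and that $c\delta\leq b$. Then $\lambda_\pi(f)\geq c(1+\delta/\kappa)$ implies $\lambda(f)\geq c$.
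\end{lemma}

\begin{proof}
Let $1/b$ be a common denominator of the coefficients of $\Delta$. Then $\ord_Ef+k_E+1\geq c(e_E+\delta)$ for all marked curves $E$ of $Y$. Let $S$ be their sum. For an exceptional curve $G$ on a higher model $Y'$, put $a_G=1+\ord_GK_{Y'/Y}$. We have $a_G\geq\ord_GS$, since $S$ has normal crossings. Summing over the centres $q$ of $Y'\to Y$ gives
$$e_G=\ord_GF_\pi+\sum_q\mu_q\ord_G(E_q)\leq\ord_GF_\pi+\delta a_G.$$
Since $c\delta\leq1$, we conclude that
$$\ord_Gf+k_G+1\geq(a_G-\ord_GS)+c\ord_G(F_\pi+\delta S)\geq ce_G.\qedhere$$
\end{proof}

If $F$ is primary, the lemma shows that $\lambda>0$ and that $\J_0/\J(c)$ has finite dimension. We then define
$$m(c)=\dim\frac{\J(c^-)}{\J(c)},\qquad N(c)=\dim\frac{\J_0}{\J(c^-)}=\sum_{0<\gamma<c}m(\gamma),\qquad P(t)=\sum_{c>0}m(c)t^c.$$
For fixed $c$ we have $\J(c^-)=\J_\pi(c^-)$ on all sufficiently high models.

\begin{proposition}\label{graded}
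Let $\fa_\bullet$ be a graded family of $\fm$-primary ideals such that the numbers $e_E=\lim\ord_E(\fa_n)/n$ are not all zero. They form an antinef b-divisor with $\sum\mu_p^2<\infty$, and $\J(c)$ is the asymptotic multiplier ideal $\sum_n\J(X,\Delta,\fa_n^{c/n})$.
\end{proposition}

\begin{proof}
The b-divisors $F^{(n)}$ with coefficients $\ord_E(\fa_n)/n$ are antinef, and they decrease to $F$ as $n$ becomes more divisible. Hence $F$ is antinef and $-F_\pi^2\leq-(F^{(1)}_\pi)^2\leq e(\fa_1)$. Blowing up $p$ adds $\mu_p^2$ to $-F_\pi^2$, so $\sum\mu_p^2<\infty$.

We have $\J(X,\Delta,\fa_n^{c/n})=\{\lambda^{(n)}>c\}$ and $\lambda^{(n)}\leq\lambda$. Given $c<\lambda(f)$, it remains to find $n$ with $\lambda^{(n)}(f)\geq c$. Choose $\delta$ with $c\delta\leq b$ and $c(1+\delta/\kappa)<\lambda(f)$, and a model $Y$ all of whose points have $\mu_p<\delta$. Choose $n_0$ with $e_E^{(n_0)}\leq e_E+\delta/2$ for the curves of $Y$, and let $n$ be a multiple of $n_0$. If $\fa_{n_0}\cO_Y$ is principal at $p$, then
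$$\mu_p^{(n)}\leq e_p^{(n_0)}-e_1-e_2\leq\delta.$$
At the finitely many other points, $\mu_p^{(n)}\to\mu_p<\delta$. Since $\lambda_\pi^{(n)}(f)\to\lambda_\pi(f)\geq\lambda(f)$, Lemma \ref{approx} applies to $F^{(n)}$ for large $n$.
\end{proof}

From now on $F$ is a primary antinef b-divisor.

\section{Multiplicities of jumping numbers}

On one model, the multiplicities $m_\pi(c)=\dim\J_\pi(c^-)/\J_\pi(c)$ are computed as in \cite[\S4]{AADG17} and \cite{KLN24}. Let $H_c$ be the sum of the exceptional curves of $Y$ with $ce_E-k_E\in\bZ$, and let $g_E$ be the genus of $E$. By \eqref{van}, $m_\pi(c)$ is the Euler characteristic of $\cO_{H_c}(\lceil K_\pi-cF_\pi\rceil+H_c)$. Riemann--Roch gives
\begin{equation}\label{mpi}
m_\pi(c)=\sum_{E\leq H_c}\big(g_E-1+c\rho_E^\pi+\{cF_\pi-K_\pi\}\cdot E\big)+\#\{\text{singular points of }H_c\}.
\end{equation}

To pass to the limit, write $D_\pi(c)=\lfloor(c-\varepsilon)F_\pi-K_\pi\rfloor=\sum d_E(c)E$ and
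$$d_E(c)=ce_E-k_E-\theta_E(c).$$
For $E$ exceptional, $\theta_E$ is a sawtooth function with values in $(0,1]$ and period $1/e_E$. Otherwise it is the constant $\{-k_E\}$. For a point $p$ put
$$z_p=\theta_{E_1}+\theta_{E_2}-\theta_{E_p},\qquad n_p(c)=c\mu_p+z_p(c),\qquad\ell_p=\tfrac12n_p(n_p-1).$$
Then $-1<z_p<2$, and $n_p=d_{E_p}-d_{E_1}-d_{E_2}+1$ is an integer. In particular $\ell_p=0$ for $p\notin T$, and $n_p(c)\geq2$ if $c\mu_p\geq2$.

\begin{theorem}\label{length}
Let $\pi:Y\to X$ be a model and put $N_\pi(c)=\sum_{0<\gamma<c}m_\pi(\gamma)$. For $c>0$,
$$N(c)=N_\pi(c)+\sum_p\ell_p(c),$$
where $p$ runs over the points of $T$ on or over $Y$. Only finitely many terms are non-zero.
\end{theorem}

\begin{proof}
Put $D=D_\pi(c)$ and $B=\lfloor-K_\pi\rfloor$. By \eqref{van},
\begin{equation}\label{RR}
N_\pi(c)=\chi(\cO_{D-B}(-B))=-\tfrac12(D-B)\cdot(D+B+K_Y).
\end{equation}
After blowing up $p$, the divisors $D$, $B$, $K_Y$ are replaced by their pull-backs plus $(n_p-1)E_p$, $\nu E_p$, $E_p$ respectively, with $\nu\in\{-1,0\}$. So \eqref{RR} increases by $\frac12(n_p-1-\nu)(n_p+\nu)=\ell_p$. On sufficiently high models it equals $N(c)$.
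\end{proof}

\begin{remark}\label{psh}
Let $\varphi$ be a plurisubharmonic germ on $(\bC^2,0)$ with positive Lelong number. Its generic Lelong numbers along the exceptional curves form an antinef b-divisor with $\J(c)=\J(c\varphi)$, by \cite{FJ05} (see also \cite{BFJ08}). If these ideals have finite codimension, the b-divisor is primary, because by the proof above each point with $c\mu_p\geq2$ contributes to $N(c)$.
\end{remark}

We now study the growth of $N$. The definitions above make sense for every $c\in\bR$, and
\begin{equation}\label{split}
\ell_p=\tfrac12c^2\mu_p^2+c\mu_p(z_p-\tfrac12)+\psi_p,\qquad\psi_p:=\tfrac12z_p(z_p-1).
\end{equation}
There is a constant $C$, independent of $p$ and $a\in\bR$, such that
\begin{equation}\label{psi}
\int_a^{a+1}|\psi_p|\,dc\leq C\mu_p(1+|a|).
\end{equation}
Indeed, if $n_p\in\{0,1\}$ then $|\psi_p|\leq|c|\mu_p$. Otherwise $|\psi_p|\leq1$ and $\theta_{E_1}$ is within $|c|\mu_p$ of $0$ or $1$. As $e_1\geq\kappa$, this happens on a subset of $[a,a+1]$ of measure $O(\mu_p(1+|a|))$.

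\begin{proposition}\label{growth}
Assume that $\sum\mu_p^2<\infty$ and that only finitely many points of $T$ lie on strict transforms of $\Delta$. Then $N(c)=O(c^2)$. If moreover $N(c)=\alpha c^2+O(c)$ for some $\alpha$, then $\sum\mu_p<\infty$.
\end{proposition}

\begin{proof}
For $M\geq1$ put $I_p(M)=M^{-2}\int_0^M(\ell_p-\frac12c^2\mu_p^2)\,dc$. By \eqref{split} and \eqref{psi}, $|I_p(M)|\leq C'\mu_p$. By \eqref{nodes}, the sum of $I_p(M)$ over the non-free points is therefore bounded.

Let $p$ be free. Then $z_p$ is a difference of two periodic functions of mean $1/2$, so $I_p(M)\to-\mu_p/4$. We claim that $I_p(M)\leq0$ for all $M$ if $\mu_p\leq\kappa/2$, a condition which excludes only finitely many points. We have $n_p=\lceil c\mu_p+\theta_{E_1}\rceil-1$. Cut $(0,M]$ at the discontinuities of $\theta_{E_1}$. On the first piece $c\mu_p\leq1/2$, so $\ell_p=0$. On any other piece, $\theta_{E_1}$ runs linearly through an initial segment of $(0,1]$, while $y\leq c\mu_p\leq y'$ for some $y\geq0$ and $y'=y+\frac12$. By monotonicity, the mean of $\ell_p$ on that piece is at most
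$$\int_0^1\binom{\lceil y'+\theta\rceil-1}{2}d\theta=\frac{y'(y'-1)+\{y'\}(1-\{y'\})}{2}\leq\frac{y^2}{2}.$$
This proves the claim.

Put $v=-F_{\pi_0}^2+\sum\mu_p^2=\sup_\pi(-F_\pi^2)$. By \eqref{RR}, $N_\pi(c)=-F_\pi^2c^2/2+O(c)$ for each $\pi$. Hence
$$\int_0^MN\,dc=\frac{vM^3}{6}+M^2\Big(\sum_pI_p(M)+O(1)\Big).$$
The sum is bounded above and $N$ is monotone, so $N(c)=O(c^2)$. If $\sum\mu_p=\infty$, the sum tends to $-\infty$. This is incompatible with $N(c)=\alpha c^2+O(c)$, because $N\geq N_\pi$ forces $\alpha\geq v/2$.
\end{proof}

\section{Jumping numbers via infinitely near points}

We give two ways of producing jumping numbers. The first is local at a point $p$ of a model $Y$. Put
$$\cG_p(c)=\{h\in\cO_Y(-D_\pi(c))_p\mid\ord_Gh\geq d_G(c)\text{ for all exceptional curves $G$ over }p\}.$$

\begin{lemma}\label{local}
The module $\cG_p(c)$ has finite colength in $\cO_Y(-D_\pi(c))_p$. If $0<c'<c$ and some $h\in\cG_p(c')\cap\cO_Y(-D_\pi(c))_p$ is not in $\cG_p(c)$, then $[c',c)$ contains a jumping number.
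\end{lemma}

\begin{proof}
Blowing up a point $q$ with $\ell_q(c)=0$ does not change the direct image of $\cO(-D(c))$. So, on a sufficiently high model, its direct image $\cG(c)$ on $Y$ has stalk $\cG_p(c)$ and satisfies $\pi_*\cG(c)=\J(c^-)$. It has finite colength in $\cO_Y(-D_\pi(c))$. Hence $h$ defines a non-zero section of $\cG(c')/\cG(c)$ supported at $p$. By \eqref{van} and the Leray spectral sequence, $R^1\pi_*\cG(c)=0$. The section therefore lifts, and $\J(c'^-)\neq\J(c^-)$.
\end{proof}

\begin{corollary}\label{gaps}
If an exceptional curve $E$ contains a point $p\in T$, then $[c-1/e_E,c)$ contains a jumping number for all large $c$.
\end{corollary}

\begin{proof}
For large $c$ we have $n_p(c)\geq2$, so $\cO_Y(-D_\pi(c))_p/\cG_p(c)\neq0$. Let $h$ represent a non-zero element of its socle, and let $x$ be a local equation of $E$. For $G$ over $p$ we have $e_G\geq e_E\ord_Gx$. Since $xh\in\cG_p(c)$,
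$$\ord_Gh\geq d_G(c)-\ord_Gx\geq d_G(c-1/e_E),$$
and Lemma \ref{local} applies.
\end{proof}

The second way uses a whole exceptional curve $E$. For a point $x\in E$, let $E'$ be the other marked curve through $x$, or the transverse germ if $x$ is free. We call $s_x=(e_{E'}+\sigma_x)/e_E$ the \emph{step} of $E$ at $x$.

\begin{lemma}\label{many}
For each $r\geq1$ there is $\delta_r>0$ with the following property. Suppose that either $\rho_E>0$, or $E$ has distinct points $x,y$ with $0<s_x\leq1/2$ and $0<s_y\leq\delta_r$. Put $c_n=(k_E+n)/e_E$. Then there are arbitrarily large $n$ such that at least $r+1$ of $c_{n+1},\dots,c_{n+2r+2}$ are jumping numbers.
\end{lemma}

\begin{proof}
Let $c=c_n>0$, and suppose that on all sufficiently high models
\begin{equation}\label{crit}
c\rho^\pi_E+\{cF_\pi-K_\pi\}\cdot E>1.
\end{equation}
Then $\cO_E(\lceil K_\pi-cF_\pi\rceil+E)$ has a non-zero section by Riemann--Roch. By \eqref{van} it lifts to $f\in\J_\pi(c^-)=\J(c^-)$ with $\ord_Ef+k_E+1=ce_E$. So $\lambda(f)=c$ is a jumping number. This settles the case $\rho_E>0$.

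In the second case, blow up repeatedly the point of $E$ over $x$. Since $ce_E-k_E\in\bZ$, blowing up $q$ adds $c\mu_q$, modulo $\bZ$, to the coefficient in $cF_\pi-K_\pi$ of the curve meeting $E$ there. Modulo $\bZ$, this coefficient tends to $A_x(n)=c_n(e_{E'}+\sigma_x)-k_{E'}$, an affine function of $n$ with slope $s_x$. The fractional part is lower semicontinuous, so \eqref{crit} holds whenever
\begin{equation}\label{two}
\{A_x(n)\}+\{A_y(n)\}>1.
\end{equation}
Put $\eta=1/(8r+8)$ and $\delta_r=\eta/(2r+3)$.

Assume $s_x\geq\eta$. Of any two consecutive integers, one has $\{A_x(n)\}\geq\eta$. Also $\{A_y\}>1-\eta$ on arbitrarily distant intervals of length at least $2r+3$. The assertion follows.

Assume $s_x<\eta$, and let $n$ be a real variable. There are arbitrarily large $n_0$ at which one fractional part has left limit $1$ and the other has left limit at least $1/2$. To see this, start where the slower of $A_x,A_y$ is an integer. If the left limit of the other fractional part is below $1/2$, go back to the previous integer value of the faster function; the slower one changes by less than $1/2$. Now \eqref{two} holds on $(n_0-\frac1{4\eta},n_0)$, an interval of length $2r+2$.
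\end{proof}

A \emph{chain} is a sequence of points $p_1,p_2,\dots$ with $p_{j+1}\in E_{p_j}$ on the blow-up of $p_j$.

\begin{proposition}\label{structure}
Assume that the jumping numbers lie in finitely many classes modulo $\bZ$. Then:
\begin{enumerate}
\item $\sum\mu_p^2<\infty$, and $T$ contains no infinite chain.
\item If $T$ is finite, then $F$ is $\bQ$-Cartier.
\item If $T$ is infinite, there are $\delta>0$, an exceptional curve $E$, infinitely many free points $y_i\in E$, and curves $G_i$ over $y_i$ with $e_{G_i}\geq(e_E+\delta)\ord_{G_i}(E)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $r$ be the number of classes. If Lemma \ref{many} applies to $E$, then two of the jumping numbers it gives differ by an integer. So $e_E$ lies in the finite set
$$V=\{a/b\mid a,b\in\bZ_{>0},\ a\leq2r+1\}\cap[\kappa,\infty).$$
If $e_G\in V$ and $G$ lies over a point of an exceptional curve $E$, then $e_G/\ord_G(E)\geq e_E\geq\kappa$, so this quotient also lies in $V$.

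Let $p\in T$. If $E_p$ contains a point of $T$, then $e_p\leq r$ by Corollary \ref{gaps}. Otherwise $\rho_{E_p}=\mu_p>0$ and $e_p\in V$. Thus $e_p\leq2r+1$ on $T$. On models obtained by blowing up points of $T$, the number $-F_\pi^2=\sum\rho_E^\pi e_E$ is then bounded, since the total excess does not increase. Hence $\sum\mu_p^2<\infty$.

\vskip 2mm

Suppose that $(p_j)$ is an infinite chain in $T$. Write $C_j=E_{p_j}$, $a_j=e_{p_j}$ and $\mu_j=\mu_{p_j}$. The $a_j$ are bounded and strictly increasing. So $\mu_j\to0$, and for large $j$ the point $p_j$ is not a node. For large $j$, either all the $p_j$ lie on a strict transform of $\Delta$ or none does.

If $\rho_{C_j}>0$, then $a_j\in V$. The same holds for large $j$ if $C_j$ has a free point $y\in T$ other than $p_{j+1}$, since the steps at $p_{j+1}$ and $y$ are positive and at most $\mu_j/\kappa$. Each of these cases therefore occurs only finitely often. But $\mu_j>\mu_{j+1}$ infinitely often. By \eqref{prox}, the node $C_j\cap C_{j+1}$ must belong to $T$ for infinitely many $j$.

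Take such a $j$, large. Blow up this node, and continue as long as the last curve has a node in $T$. Each blow-up raises $e_p$ by at least $\kappa$, so we end at a curve $G$ neither of whose two nodes is in $T$. The step of $G$ at one of them lies in $(0,1/2)$. By \eqref{prox}, either $\rho_G>0$ or $G$ has a free point with step in $(0,\mu_j/\kappa]$. Hence $e_G\in V$. We claim that
\begin{equation}\label{between}
a_j<e_G/\ord_G(C_j)\leq a_{j+1}.
\end{equation}
The first inequality follows from $\mu_{j+1}>0$. For the second, the curves just constructed form a string $C_j=\Gamma_0,\Gamma_1,\dots,\Gamma_l=C_{j+1}$. Put $m_i=\ord_{\Gamma_i}(C_j)$ and $b_i=e_{\Gamma_i}$, with $m_{l+1}=b_{l+1}=0$. For $1\leq i\leq l$,
$$m_{i-1}+m_{i+1}+\Gamma_i^2m_i=0,\qquad b_{i-1}+b_{i+1}+\Gamma_i^2b_i\leq0 .$$
So $m_ib_{i+1}-m_{i+1}b_i$ is non-increasing in $i$, and it vanishes for $i=l$. Thus $b_i/m_i$ is non-decreasing, which proves \eqref{between}. The finite set $V$ then meets infinitely many disjoint intervals $(a_j,a_{j+1}]$. This contradiction proves (1).

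\vskip 2mm

For (2), blow up all of $T$. Every exceptional curve of this model has $e_E\in V\subset\bQ$ or $F_\pi\cdot E=0$. By negative definiteness, these equations determine the remaining coefficients, which are therefore rational.

For (3), K\"onig's lemma gives a curve $E$ containing infinitely many points $y_i\in T$, and we may take them free. Let $G_i$ be the curve of the last point of a maximal chain in $T$ starting at $y_i$. Then $\rho_{G_i}>0$, so $e_{G_i}/\ord_{G_i}(E)$ lies in the finite set $V\cap(e_E,\infty)$.
\end{proof}

\section{Poincar\'e series of multiplier ideals}

For a point $p$, let $U_p$ be the set of pairs $u=(u_1,u_2)$ of positive numbers with $u_i\in k_{E_i}+\bZ$. We write $a_+=\max(a,0)$, and read $u_2/e_2$ as $\infty$ when $e_2=0$.

\begin{theorem}\label{formula}
For any model $\pi:Y\to X$ and $0<t<1$ we have, in $[0,\infty]$,
$$P(t)=\sum_{c>0}m_\pi(c)\,t^c+\sum_p\sum_{u\in U_p}\Big(t^{(u_1+u_2)/e_p}-t^{\min(u_1/e_1,\,u_2/e_2)}\Big)_+ ,$$
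where $m_\pi$ is given by \eqref{mpi} and $p$ runs over the points of $T$ on or over $Y$. If there are no such points and $aF_\pi$ is integral for an integer $a>0$, then
$$P(t)=\sum_{c\in(0,a]}\left(\frac{m(c)}{1-t^a}-a\,(F_\pi\cdot H_c)\frac{t^a}{(1-t^a)^2}\right)t^c .$$
\end{theorem}

\begin{proof}
The number $\ell_p(c)$ counts the pairs of integers $(i_1,i_2)$ with $i_1\geq d_{E_1}(c)$, $i_2\geq d_{E_2}(c)$ and $i_1+i_2<d_{E_p}(c)$. Putting $u_j=i_j+k_{E_j}+1$, we get
\begin{equation}\label{count}
\ell_p(c)=\#\{u\in U_p\mid(u_1+u_2)/e_p<c\leq\min(u_1/e_1,u_2/e_2)\}.
\end{equation}
Now insert Theorem \ref{length} in $P(e^{-s})=s\int_0^\infty N(c)e^{-sc}dc$. For the second formula, we have $m=m_\pi$, and \eqref{mpi} gives $m(c+a)=m(c)-aF_\pi\cdot H_c$.
\end{proof}

The last formula with $a=1$ is that of \cite[Theorem 6.1]{AADG17}. The next result shows that it covers every case in which $P$ is rational.

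\begin{theorem}\label{main}
Let $F$ be a primary antinef b-divisor over a normal surface pair $(X,\Delta)$. The following are equivalent:
\begin{itemize}
\item[i)] $F$ is $\bQ$-Cartier.
\item[ii)] $P\in\bC(t^{1/e})$ for some integer $e>0$.
\item[iii)] $P$ is a formal solution of a non-zero homogeneous linear differential equation with coefficients in $\bC[t]$.
\item[iv)] The jumping numbers lie in finitely many classes modulo $\bZ$, and $N(c)=\alpha c^2+O(c)$ for some $\alpha$.
\end{itemize}
If $F$ comes from a graded family of $\fm$-primary ideals, they are also equivalent to:
\begin{itemize}
\item[v)] The jumping numbers lie in finitely many classes modulo $\bZ$.
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{formula} gives i) $\Rightarrow$ ii). Algebraic functions satisfy linear differential equations, so ii) $\Rightarrow$ iii).

Assume iii). The equation preserves the classes of exponents modulo $\bZ$, so each series $t^\gamma\sum_nm(\gamma+n)t^n$, with $\gamma\in(0,1]$, is a solution. The leading exponent of a non-zero solution is a root of the indicial polynomial, so only finitely many classes occur. By Propositions \ref{structure} and \ref{growth}, $N(c)=O(c^2)$. Hence each $\sum_nm(\gamma+n)t^n$ converges in the unit disc, and the differential equation continues it across the boundary. By the P\'olya--Carlson theorem \cite{Car21}, such a series with integer coefficients has the form $A(t)/(1-t^a)^b$ with $A$ a polynomial. So $m(\gamma+n)$ is eventually a quasi-polynomial, of degree at most one because $N(c)=O(c^2)$. This gives iv).

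Assume iv). By Propositions \ref{structure} and \ref{growth}, $\sum\mu_p<\infty$. If $T$ were infinite, take $E,y_i,G_i$ as in Proposition \ref{structure}(3). Summing over the chain from $y_i$ that creates $G_i$, we have
$$\delta\ord_{G_i}(E)\leq e_{G_i}-e_E\ord_{G_i}(E)=\sum_q\mu_q\ord_{G_i}(E_q)\leq\ord_{G_i}(E)\sum_q\mu_q .$$
These chains are disjoint, so $\sum\mu_p=\infty$, a contradiction. Thus $T$ is finite, and i) follows from Proposition \ref{structure}(2).

Finally, assume v) for a graded family $\fa_\bullet$, and suppose again that $T$ is infinite. Choose $n$ with $\ord_E(\fa_n)<n(e_E+\delta)$. The pull-back of $\fa_n$ is principal at all but finitely many $y_i$. For those $i$,
$$ne_{G_i}\leq\ord_{G_i}(\fa_n)=\ord_E(\fa_n)\ord_{G_i}(E),$$
which contradicts Proposition \ref{structure}(3).
\end{proof}

\begin{corollary}
Let $O$ be a rational singularity and $\fa_\bullet$ a graded family as in Proposition \ref{graded}. Then $P$ is rational if and only if there are an $\fm$-primary ideal $\fa$ and an integer $n>0$ with $\J(c)=\J(X,\Delta,\fa^{c/n})$ for all $c>0$.
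\end{corollary}

\begin{proof}
On a rational singularity, every non-zero integral antinef divisor is the divisor of an $\fm$-primary ideal \cite[Theorem 12.1]{Lip69}.
\end{proof}

\begin{example}
Condition v) is not sufficient for plurisubharmonic functions. On $\bC^2$ take
$$\varphi=\sum_{j\geq1}2^{-j-1}\log\big(|y-jx|+|x|^{2^j+1}\big),$$
and let $\pi_0$ be the blow-up of the origin, whose curve has coefficient $1/2$. Then $T$ consists of one chain of $2^j$ free points with $\mu_p=2^{-j-1}$ for each $j$. Along a chain, $e_E$ grows linearly from $1/2$ to $1$, while $\ord_Ef+k_E+1$ is concave. Their quotient is minimal at an end, so all jumping numbers are integers. But $T$ is infinite, so $P$ is not rational.
\end{example}

\subsection{Real exponents}
In this subsection $\Delta=0$ and $X$ is numerically Gorenstein, meaning that all $k_E$ are integers. This includes smooth points and complete intersections.

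Let $p$ be a node. Blowing up $p$ and the successive nodes over it gives curves $G_w$, indexed by the primitive vectors $w=(\ord_{G_w}E_1,\ord_{G_w}E_2)$ of $\bN^2$. We include $E_1$ and $E_2$. Put $\Phi_p(w)=e_{G_w}$ and extend it homogeneously. Three consecutive curves on such a model satisfy
$$w'+w''=-G_w^2\,w,\qquad\Phi_p(w')+\Phi_p(w'')\leq-G_w^2\,\Phi_p(w).$$
So $\Phi_p$ is concave. Its gradient at the ray of $E_1$ is $(e_1,e_2+\sigma_p)$, with $\sigma_p$ computed along $E_1$, and symmetrically at the ray of $E_2$. Thus $\Phi_p$ extends to a concave function on $\bR^2_{\geq0}$ whose partial derivatives are bounded and at least $\kappa$. Its dual is
$$g_p(u)=\min_w\frac{u\cdot w}{\Phi_p(w)}.$$

Call $p$ \emph{toric} if all points of $T$ over $p$ are nodes. In that case only the curves $G_w$ matter in the definition of $\cG_p(c)$. If $x_i$ is a local equation of $E_i$ and $u\in\bZ^2_{>0}$, the monomial $\prod x_i^{u_i-k_{E_i}-1}$ then lies in $\cG_p(c)$ exactly when $c\leq g_p(u)$. By Lemma \ref{local},
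\begin{equation}\label{toricjump}
g_p(u)\text{ is a jumping number whenever }g_p(u)<\min(u_1/e_1,u_2/e_2).
\end{equation}

\begin{theorem}\label{real}
Let $X$ be numerically Gorenstein, $\Delta=0$ and $\sum\mu_p^2<\infty$. Then $P$ is a rational function of finitely many real powers of $t$ if and only if both of the following hold:
\begin{itemize}
\item[a)] $T$ contains only finitely many free points.
\item[b)] For every node $p$, the function $\Phi_p$ is the minimum of finitely many linear forms, each a real multiple of a form with integer coefficients.
\end{itemize}
\end{theorem}

By Proposition \ref{graded}, the hypothesis $\sum\mu_p^2<\infty$ holds for every graded family. The use of Fourier series to detect irrational slopes, in Step 4 below, goes back to Hecke \cite{Hec22}.

\begin{proof}
Assume a) and b). Choose a model on which all free points of $T$ have been blown up, so that its nodes are toric. For such a node $p$, the counts \eqref{count} for $p$ and the points over it add up to
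$$\#\{u\in\bZ^2_{>0}\mid g_p(u)<c\leq\min(u_1/e_1,u_2/e_2)\},$$
because $u\cdot w-c\Phi_p(w)$ is convex in $w$. Put $a_E=\lceil ce_E\rceil-1$. By \eqref{RR}, $N_\pi$ is a sum of polynomials in a single $a_E$ and of one term
$$-a_{E_1}a_{E_2}=-\#\{u\in\bZ^2_{>0}\mid\max(u_1/e_1,u_2/e_2)<c\}$$
for each node. Hence $P$ is a sum of rational functions of the $t^{1/e_E}$ and of the series
$$\sum_{u\in\bZ^2_{>0}}\big(t^{g_p(u)}-t^{u_1/e_1}-t^{u_2/e_2}\big).$$
By b), the gradients of $\Phi_p$ divide the quadrant into finitely many rational cones, and $g_p$ is linear on each. It equals $u_1/e_1$ on the cone containing $(0,1)$ and $u_2/e_2$ on the cone containing $(1,0)$. After these cancellations we are left with finitely many convergent generating functions of rational cones, which are rational.

\vskip 2mm

We prove the converse in four steps. Recall that $N(c)=O(c^2)$ by Proposition \ref{growth}.

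\vskip 2mm
\noindent\emph{Step 1: the shape of $P$.}
Write $P=A/B$, where $A$ and $B-1$ are finite sums of terms with positive exponents. These exponents lie in $\Lambda_+=\sum\bN\omega_i$ for some $\bQ$-linearly independent $\omega_1,\dots,\omega_d>0$: in their $\bQ$-span, enclose them in a rational simplicial cone on which the real value is positive. So $P$ is a rational power series in the $t^{\omega_i}$ with integer coefficients of polynomial growth. By \cite{BCNZ24}, every irreducible factor of the denominator of such a series is, up to a scalar, $1$ minus a root of unity times a monomial. Thus $P$ has a denominator $\prod(1-t^{b_i})$ with $b_i\in\Lambda_+$.

The coefficients of a series with such a denominator are piecewise quasi-polynomial (see \cite{Woo15}). That is, $\Lambda_+$ is a finite disjoint union of sets $a+\bN v_1+\dots+\bN v_h$, with independent $v_i$, on each of which $m$ is a polynomial. Since $m\geq0$ and $N(c)=O(c^2)$, we have $h+\deg m\leq2$ on every piece where $m\neq0$. This has two consequences.

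First, $N(c)=\alpha c^2+O(c)$, so $\sum\mu_p<\infty$ by Proposition \ref{growth}. Second, there are finitely many subgroups of rank at most two of $\Lambda=\sum\bZ\omega_i$ whose union contains every $\gamma$ all of whose positive multiples are jumping numbers. We write $\|\cdot\|$ for a norm on $\Lambda\cong\bZ^d$. On $\Lambda_+$ we have $\|\gamma\|=O(\gamma)$.

\vskip 2mm
\noindent\emph{Step 2: reduction to toric nodes.}
Fix a node $p$. Suppose that a curve $G=G_w$ over $p$ contains a free point $y\in T$. By \eqref{prox}, on the model where $G$ first appears, the steps at its two nodes have sum at most $1$. If $e_G$ is large, then $s_y\leq\delta_1$, so Lemma \ref{many} gives jumping numbers $n/e_G$ and $n'/e_G$ with $0<n'-n\leq3$. Then $6/e_G$ belongs to $\Lambda$ and has non-negative coordinates, so $e_G\leq6/\min\omega_i$. As $e_G\geq\kappa(w_1+w_2)$, there are only finitely many such $G$. After finitely many blow-ups of nodes, all nodes over $p$ are therefore toric.

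\vskip 2mm
\noindent\emph{Step 3: there is a set of length zero containing $\nabla\Phi_p(w)$ for almost every $w$.}
By Step 2 we may assume that $p$ is toric. Write the curve $\Phi_p=1$ as $w_1=h(w_2)$, with $h$ convex, and put
$$\gamma(\tau)=g_p(1,\tau)=\min_{w_2}\,(h(w_2)+\tau w_2).$$
Almost everywhere on this curve, $\nabla\Phi_p=(1,\tau)/\gamma(\tau)$ with $\tau=-h'(w_2)$. The image of $dw_2$ under $-h'$ is the measure $-d\gamma'$. It suffices to prove that this measure is singular, that is, that $\gamma''=0$ almost everywhere.

Suppose not. By Egorov's theorem there is a compact set $Z$ of positive measure on which $-\gamma''$ lies between two positive constants and the second order Taylor expansion of $\gamma$ holds uniformly. We may take $Z$ inside the open set where $\gamma(\tau)<\min(1/e_1,\tau/e_2)$.

Let $H$ be large. By Dirichlet's theorem, each point of $Z$ is within $1/(u_1H)$ of a reduced fraction $u_2/u_1$ with $u_1\leq H$. Those with $u_1<\varepsilon H$ account for measure $O(\varepsilon)$. So there are $\gg H^2$ reduced fractions with $u_1\asymp H$ at distance $O(H^{-2})$ from $Z$, and they are $H^{-2}$-separated. By \eqref{toricjump}, all positive multiples of the corresponding numbers $g_p(u)$ are jumping numbers. By Step 1, for a set $S$ of $\gg H^2$ of these fractions, $g_p(u)$ lies in one subgroup $W$ of rank at most two, and $\|g_p(u)\|=O(H)$.

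Let $D$ be $1$ or $H^{3/5}$, and cut a fixed interval containing $S$ into intervals of length $D/H^2$. A positive proportion of them meet $S$, so some block of boundedly many consecutive intervals contains five that do. This gives three elements of $S$ with mutual distances $\asymp D/H^2$. Let $u,u',u''$ be their vectors, and put
$$\xi_D=\det(u',u'')g_p(u)+\det(u'',u)g_p(u')+\det(u,u')g_p(u'')\in W.$$
The determinants are $O(D)$, so $\|\xi_D\|=O(DH)$. Up to sign, $\xi_D$ is the product of $u_1u_1'u_1''$, the three mutual distances, and the second divided difference of $\gamma$. The last factor is $\asymp1$ by the choice of $Z$. Hence $|\xi_D|\asymp D^3/H^3$.

Now take $D=H^{3/5}$. If $W$ has rank two, the determinant of $\xi_1,\xi_D$ in a basis of $W$ is an integer of size
$$O\big(\|\xi_1\|\,|\xi_D|+\|\xi_D\|\,|\xi_1|\big)=O(H^{-1/5}),$$
so it vanishes. Whatever the rank, $\xi_D$ is therefore a rational multiple of $\xi_1$. Then $\|\xi_D\|\gg|\xi_D/\xi_1|\asymp H^{9/5}$, which contradicts $\|\xi_D\|=O(H^{8/5})$.

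\vskip 2mm
\noindent\emph{Step 4: low frequencies.}
The function $P(e^{-s})$ is meromorphic on $\bC$. Choose $0<\eta<\kappa$ so that it has no pole with $0<|s|\leq2\pi\eta$. Let $\chi$ be an even Schwartz function whose Fourier transform $\widehat\chi$ is positive on $(-\eta,\eta)$ and zero elsewhere. Extend $N_\pi$ and $N$ to $c\leq0$ by \eqref{RR} and the formula of Theorem \ref{length}. By \eqref{split}, \eqref{psi} and $\sum\mu_p<\infty$, the function $N$ is tempered.

The Laplace transform of $N|_{c>0}$ is $P(e^{-s})/s$. Subtracting a suitable polynomial from $N|_{c>0}$ removes the pole at $0$ and leaves a Fourier transform that is smooth near $[-\eta,\eta]$. Therefore
\begin{equation}\label{smooth}
N*\chi(c)=\text{polynomial}+O(c^{-2})\qquad(c\to+\infty).
\end{equation}

We compute the same convolution on a model. Convolution with $\chi$ turns a function of period $1/e_E$, or $c$ times such a function, into a polynomial. Apart from polynomials, the only other terms of \eqref{RR} are the products $-\theta_{E_1}\theta_{E_2}$, one for each node. Since the $k_E$ are integers, $\theta_E$ has Fourier series $\frac12-\sum_{j\neq0}\exp(2\pi ije_Ec)/(2\pi ij)$. It follows that $N_\pi*\chi$ is a polynomial plus
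$$R_\pi(c)=\int(1-\cos2\pi c\xi)\,d\nu_\pi(\xi),\qquad\nu_\pi=\widehat\chi\cdot\sum_{\text{nodes of }Y}\ \sum_{j,l\geq1}\frac{\delta_{je_1-le_2}+\delta_{le_2-je_1}}{4\pi^2jl}.$$
Here $\nu_\pi$ is a finite \emph{positive} measure, so the contributions of different nodes cannot cancel.

Comparing with \eqref{split}, and using that a bounded polynomial is constant, we get
$$R_\pi(c)-R_{\pi_0}(c)=\sum_q\big(\psi_q*\chi(c)-\psi_q*\chi(0)\big),$$
summed over the points blown up. Each term is bounded, and is $O(\mu_q(1+|c|))$ uniformly by \eqref{psi}. As the model grows, $R_\pi$ therefore converges, as a tempered distribution, to an even continuous function $R=o(|c|)$ such that $N*\chi-R$ is a polynomial. By \eqref{smooth}, $R$ is a constant plus an integrable function. So, on $\bR\setminus\{0\}$, the measures $\nu_\pi$ converge weakly to a measure with bounded density.

Fix a node $p$ and a vector $n\in\bZ^2$ with coordinates of opposite signs. Let $L$ be the segment $\{w\in\bR^2_{\geq0}\mid|\det(n,w)|=1\}$, with length measured in multiples of $n$. At a node $G_w\cap G_{w'}$ over $p$, write $n=\pm(jw-lw')$ with $j,l\geq1$. The cone spanned by $w,w'$ cuts from $L$ the segment $[w/l,w'/j]$, of length $1/(jl)$. The linear form interpolating $\Phi_p$ on this cone takes the value $\pm(je_{G_w}-le_{G_{w'}})$ on $n$. As the model grows, these forms converge almost everywhere to $\nabla\Phi_p$. Keeping only these terms of $\nu_\pi$, we see that the image of length on $L$ under $w\mapsto\nabla\Phi_p(w)\cdot n$ is absolutely continuous on $0<|\xi|<\eta$. By Step 3 it is singular, so it vanishes there.

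For all other $n\neq0$ we have $|\nabla\Phi_p\cdot n|\geq\kappa$. Hence, for almost every $w$, the group $\nabla\Phi_p(w)\cdot\bZ^2$ has no element in $(0,\eta)$. So $\nabla\Phi_p(w)$ is a primitive integral vector times a number at least $\eta$. The gradient is bounded and, being of the form $(1,\tau)/g_p(1,\tau)$, is determined by its direction. Thus it takes finitely many values almost everywhere, which proves b).

Finally, let $y\in T$ be a free point of a curve $E$, and take $p=E\cap E_y$. The gradient of $\Phi_p$ near the ray of $E$ is $(e_E,e_E+\sigma_y)$, so $\sigma_y\geq\eta$. The sum of these $\sigma_y$ is at most $2\sum\mu_q<\infty$. This proves a).
\end{proof}

\subsection{Dimension three}
Let $x,y,z$ be coordinates on $\bC^3$. Let $(\alpha_j,\beta_j)_{j\geq1}$ enumerate the pairs $(2a,a)$ and $(2a,2a)$ for $a=4,8,16,\dots$. Put $y_j=y-jz$. Let $v_j$ be the monomial valuation in $(x,y_j,z)$ with weights $(1+\alpha_j,1+\beta_j,1)$, and let $v_0=2\ord_O$. The ideals
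$$\fa_n=\{f\mid v_j(f)\geq n\text{ for all }j\geq0\}\supseteq\fm^n$$
form a graded family.

\begin{theorem}\label{three}
The b-divisor of $\fa_\bullet$ is not $\bR$-Cartier. Nevertheless, for $\Delta=\frac12\{x=0\}$,
$$P(t)=\frac{t^5}{(1-t^2)^3}+\left(\frac{t^{1/2}}{1-t}-\frac{t}{1-t^2}\right)\frac{t^{16}}{(1-t^8)^2}.$$
For $\Delta=0$, all jumping numbers are integers, but $P$ is not rational.
\end{theorem}

\begin{proof}
Let $\Delta=(1-\theta)\{x=0\}$ with $\theta\in\{\frac12,1\}$, and let $A$ be the log discrepancy of the pair. Put $\lambda(f)=\min_j(v_j(f)+A(v_j))$. We claim that $\J(X,\Delta,\fa_\bullet^c)=\{\lambda>c\}$. The inclusion $\subseteq$ follows from $v_j(\fa_n)\geq n$.

For the converse, it suffices to consider $f=x^ig$ with $g\in\bC[y,z]$ homogeneous of degree $l$, since each $v_j$ is the minimum of its values on such components. Put $u=i+\theta$ and $k=u+l+2$. Then $\lambda(f)=k+U$, where
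$$U=\min\Big(k,\ \min_j\big(\alpha_ju+\beta_j(\ord_{y_j}g+1)\big)\Big).$$
Since $\alpha_j\geq8$ and $\sum1/\beta_j=3/4$, we have
\begin{equation}\label{room}
\sum_j(k-\alpha_ju)_+/\beta_j<k-u=l+2.
\end{equation}
Put $\eta_j=(U-\alpha_ju)_+/\beta_j$ and $\zeta=l+2-\sum\eta_j>0$, and consider the finite formal product
$$\fb=x^u\prod_jy_j^{\eta_j}\,(y,z)^\zeta.$$
We have $v_0(\fb)=2k$ and $v_j(\fb)=k+\alpha_ju+\beta_j\eta_j$, and all these values are at least $k+U$. So $\fb^M\subseteq\fa_{M(k+U)}$ for sufficiently divisible $M$. The blow-up of $(y,z)$ is a log resolution of $\Delta$ and $\fb$. Since $\eta_j\leq\ord_{y_j}g+1$, it shows that, for every $s<1$,
$$f\in\J(X,\Delta,\fb^s)\subseteq\J(X,\Delta,\fa_\bullet^{s(k+U)}).$$
This proves the claim.

Fix $i$ and $l$. By \eqref{room}, at most $l+1$ pairs $(j,w)$, with $w\geq1$ an integer, satisfy $\alpha_ju+\beta_jw<k$. The corresponding vanishing conditions on binary forms of degree $l$ are independent. So the space $x^i\bC[y,z]_l$ has one jump at $k+\alpha_ju+\beta_jw$ for each such pair, and all its other jumps at $2k$. The numbers $\alpha_ju+\beta_jw$ are integers larger than $u+2$. Summing first over $k$, we obtain
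$$P(t)=\frac{t^{2\theta+4}}{(1-t^2)^3}+\left(\frac{t^\theta}{1-t}-\frac{t^{2\theta}}{1-t^2}\right)Q(t),\qquad Q(t)=\sum_{j,u,w}t^{2(\alpha_ju+\beta_jw)}.$$
Put $h_a=t^{2a}/(1-t^{2a})$. For $\theta=\frac12$ the sum telescopes:
$$Q=\sum_a(h_a-h_{2a})(h_a+h_{2a})=h_4^2.$$
For $\theta=1$ we get $Q=\sum_ah_{2a}(h_a+h_{2a})$. Let $t$ tend radially to a root of unity of order $4a_0$, with $a_0\geq4$ a power of two. The terms with $a<a_0$ stay bounded, the term with $a=a_0$ tends to $+\infty$, and the later terms are positive. So $Q$ has infinitely many singularities and is not rational.

It remains to prove the first assertion. Let $v_j'$ be the monomial valuation with weights $(1+\alpha_j,1,1)$. Any fixed non-zero polynomial, and hence any fixed fractional ideal, has the same value under $v_j$ and $v'_j$ for large $j$. The same is then true of any $\bR$-Cartier b-divisor, since it is a linear combination of divisors of fractional ideals. However, $v_j(\fa_\bullet)\geq1$. Taking $\fb$ with $u=\theta$ and $U=k$ gives $v_j'(\fa_\bullet)\leq(k+\alpha_j\theta)/2k$, which tends to $1/2$ as $l\to\infty$.
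\end{proof}

\begin{remark}
Two questions remain open here. We do not know whether Theorem \ref{real} holds when the $k_E$ are not integers; the measures $\nu_\pi$ are then no longer positive. We also do not know whether rationality of $P$ forces the b-divisor to be $\bQ$-Cartier on a smooth variety of dimension at least three with $\Delta=0$.
\end{remark}

\end{document}
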